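\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ques}{Question}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\MGH}{\bar{M}^{GH}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Compact moduli of K\"ahler-Einstein Fano varieties]
{A short construction of the compact moduli spaces of
K\"ahler-Einstein Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

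\begin{abstract}
We give a short proof that the Gromov-Hausdorff compactification of the
moduli of K\"ahler-Einstein Fano manifolds is a proper good moduli space.
It uses neither conical metrics nor finite generation theorems.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a new proof of the following theorem of Odaka
\cite{Od}, which was conjectured by Odaka-Spotti-Sun \cite{OSS}.
Li-Wang-Xu \cite{LWX} gave an independent construction.

\begin{Thm}[Algebro-geometric form]\label{rough}
The moduli space $M$ of $n$-dimensional K\"ahler-Einstein Fano manifolds is
a dense open subspace of a proper algebraic space $\bar M$. The points of
$\bar M\setminus M$ represent K-polystable, $\Q$-Gorenstein smoothable
$\Q$-Fano varieties.
\end{Thm}

\begin{Thm}[Differential geometric form]\label{rough.DG}
The Gromov-Hausdorff compactification of $M$ is homeomorphic to $\bar M$.
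It is therefore a compact Moishezon space.
\end{Thm}

The full statement, which includes the moduli stack, is Theorem \ref{main}.
By \cite{CDS}, \cite{Tia2} and \cite{Ber}, $M$ is also the moduli space of
K-polystable Fano manifolds. This change of name is our only use of the
solution of the Yau-Tian-Donaldson conjecture.

Two routes to these theorems are known. The first \cite{LWX}, \cite{SSY},
\cite{Od} deforms the cone angle of conical K\"ahler-Einstein metrics in
families, and rests on \cite{CDS}, \cite{Tia2}. The second constructs the
K-moduli space algebraically (see \cite{Xu}). It proves in turn
boundedness, openness of K-semistability, the existence of a separated good
quotient \cite{BX}, \cite{ABHX}, and properness \cite{LXZ}, \cite{BLXZ},
using the minimal model program throughout. The second route gives much
more, since it needs no smoothability. To identify its output with the
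Gromov-Hausdorff compactification, one still needs the theorem of
Donaldson-Sun \cite{DS} and the basic theory of singular K\"ahler-Einstein
metrics \cite{BBEGZ}, \cite{Ber}.

We show that these last ingredients already suffice, together with two
general theorems on spaces of holomorphic sections \cite{Bn}, \cite{BB} and
classical invariant theory. No separatedness theorem, no openness or
constructibility theorem for K-stability, and no existence theorem for
K\"ahler-Einstein metrics is assumed. There are two points.

The first is a direct proof of the following key statement, of which
Theorem \ref{fill} is the precise form.

\begin{Thm}\label{fill.rough}
Two K\"ahler-Einstein $\Q$-Fano limits of one family of Fano manifolds over
a punctured curve are isomorphic.
\end{Thm}

The statement is known from \cite{LWX} and \cite{BX}. As in Blum-Xu
\cite{BX}, the closest earlier argument, we filter the anticanonical rings
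of the two limits so that the associated graded rings agree. The hard step
of \cite{BX} is the finite generation of this graded ring. We instead
attach a ray of metrics to each filtration, and show that every metric on
the two rays minimises the Ding functional. Each one is thus a translate of
the K\"ahler-Einstein metric by an automorphism. After rescaling, a
subsequence of these automorphisms converges to an isomorphism from the
graded ring to the original ring. The same proof shows that \'etale slices
are injective near their centres, which is what allows them to be glued.

The second point is that Zariski openness follows from compactness. Orbit
closures vary continuously over a dense Zariski open set. There, the
condition that an orbit closure meets a fixed compact set is closed. If the
condition is also open, connectedness finishes the argument.

Several other ideas are borrowed. Rays attached to filtrations come from
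\cite{PS}, \cite{RW}, and their use with the Ding functional from
\cite{Ber}. Convexity of dual norms is used as in \cite{BL}. The surface
$\alpha\beta=t$ in subsection \ref{ding} is the one that defines
S-completeness \cite{AHH}, \cite{ABHX}. Orthonormal embeddings play the
role of a Kempf-Ness set already in \cite{LWX}. Open-and-closed arguments
appear for del Pezzo surfaces in \cite{OSS}, and families of orbit closures
are used to study compact quotients in \cite{BS}. The plan of gluing
quotients of slices is that of \cite{Od}, \cite{LWX} and \cite{AFS}.
Related work includes the pluripotential study of families in \cite{PTr},
for discrete automorphism groups, and a GIT analogue of \cite{BX} in
\cite{Fr1}. The preprint \cite{Fr2} also treats degenerations of Fano
varieties; we have not been able to compare it with our argument.

\section{Precise formulation}\label{precise}

We work over $\C$. A \emph{$\Q$-Fano variety} is a projective klt variety
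$X$ with $-K_X$ ample, and KE stands for K\"ahler-Einstein. Topological
terms refer to the analytic topology unless we write ``Zariski''. For
constructible sets the two closures agree.

\begin{Def}[{\cite[Definition 3.13]{OSS}}]\label{KEstack}
An Artin stack $\bar{\mathcal M}$ of $\Q$-Gorenstein families of $\Q$-Fano
varieties is a \emph{KE moduli stack} if the following hold.
\begin{enumerate}[(i)]
\item It has a categorical moduli algebraic space $\bar M$.
\item It is covered by \'etale charts $[V_i/G_i]$, with $V_i$ affine and
$G_i$ reductive, that carry equivariant $\Q$-Gorenstein flat families of
$\Q$-Fano varieties.
\item The closed orbits of the charts represent $\Q$-Gorenstein smoothable
KE varieties, and their images are exactly the closed points of $\bar M$.
\end{enumerate}
\end{Def}

Let $\MGH$ be the space of Gromov-Hausdorff limits of $n$-dimensional KE
Fano manifolds, where convergence includes that of the complex structures
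\cite{DS}.

\begin{Thm}[{\cite[Theorem 2.3]{Od}}]\label{main}
There is a KE moduli stack $\bar{\mathcal M}$ such that
$\bar{\mathcal M}\to\bar M$ is a good moduli space in the sense of
\cite{Alp}, the algebraic space $\bar M$ is separated and proper, and
$[X]\mapsto[X]$ is a homeomorphism $\Phi\colon\MGH\to\bar M$.
\end{Thm}

We now fix notation and state the results that we quote. Metrics $\psi$ on
$-K_X$ are written additively. Thus $|s|^2e^{-k\psi}$ is a function for
$s\in R_k(X):=H^0(X,-kK_X)$, and $e^{-\psi}$ is a measure, which is finite
if $\psi$ is bounded. We put $N_k=\dim R_k(X)$ and
\[
\|s\|_\psi^2=\int_X|s|^2e^{-(k+1)\psi},\qquad
\BB_k(\psi)=\{s\in R_k(X): |s|^2e^{-k\psi}\le1\}.
\]
The dual norm is also written $\|\cdot\|_\psi$; it increases with $\psi$.
For bounded plurisubharmonic (psh) $\psi$, let $\MA(\psi)$ be the
Monge-Amp\`ere probability measure. Its primitive, the energy $E$, is
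continuous along bounded decreasing sequences. The Ding functional is
\[
D(\psi)=-E(\psi)-\log\int_Xe^{-\psi}.
\]
A \emph{KE metric} is a bounded psh solution of $\MA(\phi)=e^{-\phi}$.

\begin{enumerate}[(A)]
\item (\cite[Theorem 1.2 and Section 4]{DS}.) The space $\MGH$ is compact
Hausdorff, and its points are KE $\Q$-Fano varieties. There is an $m$ such
that $-mK_X$ is very ample for all of them. The Hilbert point of the
embedding by an $L^2$-orthonormal basis of $R_m(X)$, modulo the unitary
group, depends continuously on $[X]\in\MGH$.

\item (\cite[Section 3, Theorems 4.8, 5.1, 5.2]{BBEGZ}.) A KE metric $\phi$
on a $\Q$-Fano variety $X$ is continuous and minimises $D$ among bounded
psh metrics. Every minimiser is $f^*\phi+c$ with $f\in\Aut(X)$ and
$c\in\mathbb R$. The group $\Aut(X)$ is reductive.

\item (\cite{Ber}.) A KE $\Q$-Fano variety $X$ is K-polystable. In
particular, a test configuration with $\Q$-Fano central fibre $X_0$ has
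non-negative Donaldson-Futaki invariant, which is zero only if
$X_0\cong X$.

\item (\cite[Theorem 1.2]{Bn}, applied to $-(k+1)K_X$.) Let $X$ be a Fano
manifold. Let $v_\tau$, $\tau\in\mathbb R$, be metrics on $-K_X$ such that
$v_{\operatorname{Re}\zeta}$ is smooth and psh on $X\times\C_\zeta$. Then
$\log\|\ell\|_{v_\tau}$ is convex in $\tau$, for $k\ge0$ and
$0\neq\ell\in R_k(X)^*$.

\item (\cite[Theorem A]{BB}, on a resolution of $X$.) If $\phi$ is
continuous psh and $\psi$ is bounded psh, then
\[
E(\psi)-E(\phi)\ge\limsup_{k\to\infty}\frac1{kN_k}
\log\frac{\vol\BB_k(\psi)}{\vol\BB_k(\phi)}.
\]
Indeed, with a continuous metric $\chi\ge\psi$ in place of $\psi$, the
quoted theorem says that the right side is $E(P\chi)-E(\phi)$, where
$P\chi$ is the psh envelope. Now let $\chi$ decrease to $\psi$.

\item Let a reductive group $G$ act on an affine variety $U$, with quotient
$\pi\colon U\to U\git G$. Then $\pi$ maps closed invariant sets to closed
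sets \cite{Nee}, \cite{Sch}. Hence $\pi$ is a topological quotient map, and
an invariant open set containing a closed orbit $Gx$ contains the preimage
of a neighbourhood of $\pi(x)$.

\item (Luna's fundamental lemma \cite{Luna}, \cite[Theorem 6.10]{Alp2}.)
Let $Q\to U$ be an equivariant \'etale map of affine $G$-varieties that
maps each closed orbit bijectively onto a closed orbit. Then
$Q\git G\to U\git G$ is \'etale, and $Q=U\times_{U\git G}Q\git G$.
\end{enumerate}

\section{Proof of the main theorems}

\subsection{\'Etale slices in the Hilbert scheme}

Fix $m$ as in (A). From now on $k$ runs over the non-negative multiples of
$m$, and $R(X)=\bigoplus_kR_k(X)$. The Hilbert polynomial is locally
constant on $\MGH$. We treat its finitely many values one at a time,
without changing notation. Put $N=N_m-1$ and $G=PGL(N+1)$.

Let $Z$ be the set of Hilbert points of all the orthonormal embeddings in
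(A). By (A) and (B),
\begin{equation}\label{Z}
Z\text{ is compact},\qquad Z/PU(N+1)=\MGH,
\end{equation}
and a $G$-orbit meets $Z$ in at most one unitary orbit.

Let $\bar H$ be the reduced Zariski closure, in the Hilbert scheme of
$\PP^N$, of the set of KE manifolds embedded by $|-mK|$. Let
$H\subset\bar H$ consist of the points $h$ such that $X_h$ is a $\Q$-Fano
variety embedded by $|-mK_{X_h}|$. Then $Z\subset H$, and the stabiliser
$G_h$ is $\Aut(X_h)$. We call $h$ a \emph{KE point} if $X_h$ has a KE
metric.

\begin{Lem}\label{family}
The set $H$ is Zariski open in $\bar H$. Locally over $H$, the universal
family satisfies $\cO(-mK_{\cX/H})\cong\cO(1)$, compatibly with base
change. In particular every $X_h$ is $\Q$-Gorenstein smoothable.
\end{Lem}

\begin{proof}
Work over the Zariski open set where the fibres are normal and connected.
By \cite[III, 7.7.8]{EGA}, the homomorphisms
$(\Omega^n_{\cX/\bar H})^{\otimes m}(1)\to\cO_\cX$ are, after any base
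change, the linear forms on a coherent sheaf $\mathcal N$ on the base. The
fibre of $\mathcal N$ at $h$ is dual to the space of sections of the Weil
divisor class $-mK_{X_h}-\cO(1)$. It is non-zero on a dense set, hence
everywhere. This class has degree zero, since its degree is determined by
the two leading coefficients of the Hilbert polynomial. So the class is
trivial, and all fibres of $\mathcal N$ have dimension one.

As the base is reduced, $\mathcal N$ is invertible. A local generator of
its dual gives the required isomorphism on the relative smooth locus, and
so everywhere. In such a family, being klt is Zariski open by inversion of
adjunction. By Kawamata-Viehweg vanishing, so is the condition that the
embedding is given by the complete linear system.
\end{proof}

Our stack will be $\bar{\mathcal M}=[W/G]$, where
\[
W=\{h\in H:\overline{Gh}\cap Z\ne\emptyset\}.
\]
For the moment $W$ is only a set.

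Recall that $H$ carries the $G$-linearised CM line bundle $L_{CM}$
\cite{Tia}, \cite{PT}. Up to non-zero constant factors, its weight at the
limit of a one-parameter subgroup is the Donaldson-Futaki invariant, and
for smooth $X_h$ the Lie algebra $\mathfrak g_h$ of $G_h$ acts on
$L_{CM}|_h$ by the Futaki character. The next lemma is standard, and we
include its proof. Part (ii) follows the idea of \cite[Lemma 3.6]{OSS}.

\begin{Lem}\label{slice}
Each $x\in Z$ lies in a locally closed, affine, $G_x$-invariant subvariety
$V\subset H$ such that
\begin{enumerate}[(i)]
\item the map $\epsilon\colon U:=G\times^{G_x}V\to H$ is \'etale;
\item every point of $U$ over a KE point has closed orbit in $U$.
\end{enumerate}
\end{Lem}

\begin{proof}
Embed $\bar H$ equivariantly in a projective space $\PP$. As $G_x$ is
reductive, it preserves a hyperplane missing $x$. The complement is a
representation of $G_x$ with origin $x$. Let $A$ be an invariant complement
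to $T_x(Gx)$ in it. Then $G\times^{G_x}A\to\PP$ is \'etale at $[1,x]$, and
so is its base change $G\times^{G_x}(A\cap\bar H)\to\bar H$. Invariant
functions separate $x$ from invariant Zariski closed sets that miss it. So
an invariant affine neighbourhood $V$ of $x$ in $A\cap H$ satisfies (i).

By (C), applied to a one-parameter subgroup of $G_x$ and to its inverse,
all weights on $L_{CM}|_x$ vanish. By reductivity, a power of $L_{CM}|_V$
has an invariant section that is non-zero at $x$. Shrink $V$ so that it has
no zeros. Let $v\in V$ be a KE point. By the Hilbert-Mumford criterion, a
one-parameter subgroup of $G_x$ degenerates $v$ to a point $v_0$ with
closed orbit. The section shows that the Donaldson-Futaki invariant is
zero, so $X_{v_0}\cong X_v$ by (C). By (i), the orbits of $v$ and $v_0$ in
$U$ have the same dimension. Hence they coincide.
\end{proof}

We call $U$ a \emph{slice at $x$}. We write $x$ also for $[1,x]\in U$, and
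$\pi\colon U\to B=U\git G=V\git G_x$ for the quotient. Note that $U$ is
affine, and that $\epsilon$ maps the closed orbit $Gx\subset U$
isomorphically onto $Gx\subset H$.

\subsection{Uniqueness of limits via the Ding functional}\label{ding}

Let $(C,0)$ be a smooth pointed curve, with local ring $\cO$ and local
parameter $t$. We first recall a fact from \cite{Li}.

\begin{Lem}\label{mass}
Let $\cX\to C$ be pulled back from $H$, with $X_t$ smooth for $t\ne0$. For
a continuous metric $v$ on $-K_{\cX/C}$, the measures $e^{-v}|_{X_t}$
converge weakly to $e^{-v}|_{X_0}$ as $t\to0$.
\end{Lem}

\begin{proof}
This is clear away from $\operatorname{Sing}X_0$. Take a log resolution of
$(\cX,X_0)$ that is an isomorphism away from that set. In local coordinates
with $t=z_0^{b_0}\cdots z_r^{b_r}$, the measure on $X_t$ is at most a
constant times
\[
|z_0|^{2a_0}\prod_{i=1}^r|z_i|^{2a_i-2}\,|dz_1\wedge\dots\wedge dz_n|^2 ,
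\]
where the $a_i$ are log discrepancies of $(\cX,X_0)$. The strict transform
of $X_0$, if present, is given the index $0$, and then $a_0=0$. For
exceptional divisors $a_i>0$, by inversion of adjunction
\cite[Theorem 5.50]{KM}. The projection of $X_t$ to $(z_1,\dots,z_n)$ is at
most $b_0$-to-one. So small neighbourhoods of the exceptional divisors have
small mass, uniformly in $t$.
\end{proof}

\begin{Thm}\label{fill}
Let $p,p'\colon C\to H$ and $g\colon C\setminus0\to G$ be morphisms with
$p'=gp$. Suppose that $X_{p(t)}$ is smooth for $t\neq0$, and that $p(0)$
and $p'(0)$ are KE points.
\begin{enumerate}[(i)]
\item We have $Gp(0)=Gp'(0)$.
\item Let $U$ be a slice at $x$, and let $u,u'\colon C\to U$ be lifts of
$p,p'$ with $u(0),u'(0)\in Gx$. Then $u'=gu$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\cX,\cX'$ be the two families, $X,X'$ their central fibres, and
$\phi,\phi'$ KE metrics on these. Let $\cR=\bigoplus\cR_k$ and
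$\cR'=\bigoplus\cR'_k$ be the relative anticanonical rings over $\cO$. By
Kawamata-Viehweg vanishing, $\cR/t\cR=R(X)$ and $\cR'/t\cR'=R(X')$. The map
$g$ identifies $\cR[1/t]$ with $\cR'[1/t]$.

By the elementary divisor theorem, each $\cR_k$ has a basis $(s_j)$ such
that
\[
s_j'=t^{-\lambda_j}s_j
\]
is a basis of $\cR_k'$, for some integers $\lambda_j$. In degree zero we
take the basis $1$. Since $\cR$ and $\cR'$ are finitely generated,
$|\lambda_j|\le ck$ for a constant $c$. Let $(\ell_j)$ and $(\ell'_j)$ be
the dual bases. We keep the same letters for restrictions to fibres.

Let $F^\mu R_k(X)$ be the image of $\cR_k\cap t^\mu\cR'_k$. It is spanned
by the $s_j$ with $\lambda_j\ge\mu$. For $\tau\ge0$ put
\[
\psi_\tau={\sup}^*\Big\{\frac{\log|\sigma|^2+\mu\tau}{k}\ :\
k>0,\ \mu\in\mathbb Z,\ \sigma\in F^\mu R_k(X)\cap\BB_k(\phi)\Big\},
\]
where the star denotes upper semicontinuous regularisation. This is a psh
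metric on $-K_X$. It is at most $\phi+c\tau$, and it is bounded below
because $R_m(X)$ has no base points. Exchanging the two families replaces
$\lambda_j$ by $-\lambda_j$, and defines $\psi'_\tau$ on $X'$.

\medskip\noindent
\emph{Step 1. In every degree $k\ge0$,}
\begin{equation}\label{dual}
\|\ell_j\|^2_{\psi_\tau}\le e^{\lambda_j\tau}\|\ell_j\|^2_\phi .
\end{equation}

Take finitely many triples $(k_a,\mu_a,\sigma_a)$ as in the definition of
$\psi_\tau$, such that the $\sigma_a$ have no common zero. Lift $\sigma_a$
to $\cR_{k_a}\cap t^{\mu_a}\cR'_{k_a}$. For small $t$, define on $X_t$
\[
v_{t,\tau}=\max_a\frac{\log|\sigma_a|^2+\mu_a\tau}{k_a}.
\]
This is the uniform limit of the smooth metrics
$\frac1r\log\sum_a(|\sigma_a|^2e^{\mu_a\tau})^{r/k_a}$, as $r\to\infty$
through common multiples of the $k_a$. So, by (D),
$\log\|\ell_j\|^2_{v_{t,\tau}}$ is convex in $\tau$ when $t\neq0$.

Put $T=-\log|t|^2$. Then
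$v_{t,T}=\max_ak_a^{-1}\log|t^{-\mu_a}\sigma_a|^2$, and the sections
$t^{-\mu_a}\sigma_a$ are regular on $\cX'$. Hence $v_{t,T}$ is bounded
above by a fixed continuous metric on $-K_{\cX'/C}$. Since
$\ell_j=t^{-\lambda_j}\ell_j'$, Lemma \ref{mass} for $\cX'$ gives
$\log\|\ell_j\|^2_{v_{t,T}}\le\lambda_jT+c_1$, with $c_1$ independent of
$t$. For $0\le\tau\le T$, convexity now yields
\[
\log\|\ell_j\|^2_{v_{t,\tau}}\le
\Big(1-\frac\tau T\Big)\log\|\ell_j\|^2_{v_{t,0}}
+\lambda_j\tau+\frac{c_1\tau}T .
\]
Fix $\tau$ and let $t\to0$. The term containing $c_1$ disappears. By Lemma
\ref{mass} for $\cX$, and because $v_{0,0}\le\phi$,
\[
\|\ell_j\|^2_{v_{0,\tau}}\le e^{\lambda_j\tau}\|\ell_j\|^2_{v_{0,0}}
\le e^{\lambda_j\tau}\|\ell_j\|^2_\phi .
\]
By Choquet's lemma, $\psi_\tau$ is almost everywhere the limit of an
increasing sequence of such metrics $v_{0,\tau}$. Dominated convergence
gives \eqref{dual}.

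\medskip\noindent
\emph{Step 2. For every $\tau$ there is $f_\tau\in\Aut(X)$ with
$\psi_\tau=f_\tau^*\phi$.}

Let $\|\cdot\|_\infty$ be the norm on $R_k(X)$ with unit ball
$\BB_k(\phi)$. By John's theorem there is a Hermitian norm between
$\|\cdot\|_\infty$ and $\sqrt{N_k}\,\|\cdot\|_\infty$. By Gram-Schmidt it
has an orthonormal basis with $\sigma_j\in F^{\lambda_j}R_k(X)$. The
definition of $\psi_\tau$ gives
$e^{\lambda_j\tau/2}\sigma_j\in\BB_k(\psi_\tau)$. Also
$\sum|a_j|\le N_k$ whenever $\sum a_j\sigma_j\in\BB_k(\phi)$. So the linear
map $\sigma_j\mapsto e^{\lambda_j\tau/2}\sigma_j$ sends $\BB_k(\phi)$ into
$N_k\BB_k(\psi_\tau)$. Writing $w_k=\sum_j\lambda_j$, we obtain
\[
\log\frac{\vol\BB_k(\psi_\tau)}{\vol\BB_k(\phi)}\ge\tau w_k-2N_k\log N_k .
\]
The same holds on $X'$ with $-w_k$ in place of $w_k$. Adding the two
inequalities and using (E), we get
\[
E(\psi_\tau)+E(\psi'_\tau)\ge E(\phi)+E(\phi').
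\]
For $k=0$, \eqref{dual} says that
$\int_Xe^{-\psi_\tau}\ge\int_Xe^{-\phi}=1$, and likewise on $X'$. Therefore
\[
D(\psi_\tau)+D(\psi'_\tau)\le D(\phi)+D(\phi').
\]
But $\phi$ and $\phi'$ are minimisers, so equality holds throughout. Thus
$\psi_\tau$ minimises $D$ and $\int_Xe^{-\psi_\tau}=1$. Now apply (B).

\medskip\noindent
\emph{Step 3. Proof of (i).}

The map $(f_\tau)_*$ is an automorphism of the graded ring $R(X)$, and it
carries $\|\cdot\|_{\psi_\tau}$ to $\|\cdot\|_\phi$. In each degree
consider the basis
\[
e_j(\tau)=(f_\tau)_*\big(e^{\lambda_j\tau/2}s_j\big).
\]
The definition of $\psi_\tau$ gives
$e^{\lambda_j\tau}|s_j|^2e^{-k\psi_\tau}\le\|s_j\|^2_\infty$. Since
$e^{-\psi_\tau}$ has mass one, $\|e_j(\tau)\|_\phi\le\|s_j\|_\infty$. By
\eqref{dual}, the dual basis is also bounded independently of $\tau$.
Hence, along a diagonal subsequence $\tau\to\infty$, the $e_j(\tau)$
converge in every degree to a \emph{basis} $(e_j)$.

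Write $s_is_j=\sum_l\gamma_{ij}^l\,s_l$ and
$s'_is'_j=\sum_l\gamma'^{\,l}_{ij}\,s'_l$, with coefficients in $\cO$. Then
\begin{equation}\label{const}
\gamma'^{\,l}_{ij}=t^d\gamma_{ij}^l,\qquad
d=\lambda_l-\lambda_i-\lambda_j .
\end{equation}
In particular $\gamma_{ij}^l(0)=0$ if $d<0$. The structure constants of
$R(X)$ in the bases $e_j(\tau)$ are $e^{-d\tau/2}\gamma_{ij}^l(0)$. In the
limit,
\begin{equation}\label{graded}
e_ie_j=\sum_{l\,:\,\lambda_l=\lambda_i+\lambda_j}\gamma_{ij}^l(0)\,e_l .
\end{equation}
The same argument applies to $X'$. It gives the same constants, because
$\gamma'^{\,l}_{ij}=\gamma_{ij}^l$ when $d=0$. So $R(X)\cong R(X')$, which
proves (i).

\medskip\noindent
\emph{Step 4. Proof of (ii).}

Translate $(p,u)$ and $(p',u')$ by elements of $G(\cO)$, so that the
homogeneous coordinates are the bases $(s_j)$ and $(s'_j)$ of degree $m$.
Then $g(t)=\Lambda(t):=\operatorname{diag}(t^{-\lambda_j})$. For small
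$\delta\geq0$ let
$\Sigma_\delta=\{(\alpha,\beta)\in[0,1]^2:\alpha\beta\le\delta\}$. Away
from the origin, define $P\colon\Sigma_\delta\to H$ by the two compatible
formulas
\[
P=\Lambda(\alpha)\,p(\alpha\beta)\quad(\alpha\ne0),\qquad
P=\Lambda(\beta)^{-1}p'(\alpha\beta)\quad(\beta\ne0).
\]
This is the embedding given by the bases
$\alpha^{-\lambda_j}s_j=\beta^{\lambda_j}s'_j$. By \eqref{const}, their
structure constants are
\[
\alpha^d\gamma_{ij}^l(\alpha\beta)=\beta^{-d}\gamma'^{\,l}_{ij}(\alpha\beta),
\]
and at the origin these tend to the constants in \eqref{graded}. A Hilbert
point is the kernel of the surjection
$\operatorname{Sym}^rR_m\to R_{rm}$ for a fixed large $r$. Hence $P$
extends continuously to the origin, where it is the Hilbert point of $X$ in
the basis $(e_j)$. In particular $P(\Sigma_0)\subset Gx$.

Lift $P|_{\Sigma_0}$ to the orbit $Gx\subset U$. Since $\Sigma_0$ is
compact and $\epsilon$ is a local homeomorphism, this extends to a
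continuous lift $\tilde P\colon\Sigma_\delta\to U$ for small $\delta>0$. By
uniqueness of path lifting, $\tilde P(1,t)=u(t)$ and $\tilde P(t,1)=u'(t)$
for $0\le t\le\delta$. For the same reason, when $0<t\le\delta$,
\[
\tilde P(\alpha,t/\alpha)=\Lambda(\alpha)u(t)\qquad(t\le\alpha\le1).
\]
Taking $\alpha=t$ gives $u'(t)=g(t)u(t)$ for small $t>0$, and hence for all
$t\neq0$.
\end{proof}

Let $\Gamma\subset H\times H$ be the closure of
$\{(h,gh):h\in H,\ g\in G\}$. It is Zariski closed and
$G\times G$-invariant.

\begin{Cor}\label{sep}
\begin{enumerate}[(i)]
\item If $(x,x')\in\Gamma$ and both are KE points, then $Gx=Gx'$.
\item For a slice at $x\in Z$, there is an open neighbourhood $B'$ of
$\pi(x)$ such that $\epsilon$ is injective on $U'=\pi^{-1}(B')$.
\end{enumerate}
\end{Cor}

\begin{proof}
A point in the closure of the image of a morphism is a limit along a
punctured curve in the source. The locus $H^{sm}$ of smooth fibres is dense
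in $H$. So (i) follows from Theorem \ref{fill}(i), applied to a curve in
$H^{sm}\times G$.

For (ii), consider the variety
\[
\{(u,u',g)\in U\times U\times G:\ \epsilon(u')=g\epsilon(u),\ u'\ne gu\}.
\]
It is \'etale over $H\times G$, so its part over $H^{sm}\times G$ is dense.
By Theorem \ref{fill}(ii), the closure of its image in $U\times U$ misses
$(x,x)$. It therefore misses $\Omega\times\Omega$ for an open neighbourhood
$\Omega$ of $x$. This means that $\epsilon$ is injective on $G\Omega$. Now
use (F).
\end{proof}

We identify $U'$ with its image, an invariant open subset of $H$. Note that
an invariant open set contains every orbit whose closure meets it.

\subsection{Density of K\"ahler-Einstein manifolds}

KE manifolds are Zariski dense in $H$ by definition. We need them to be
dense in the analytic topology.

\begin{Lem}\label{generic}
Every Zariski closed set $Y\subset H$ has a dense Zariski open subset
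$Y^\circ$ such that $W\cap Y^\circ$ is closed in $Y^\circ$.
\end{Lem}

\begin{proof}
Let $\Gamma_Y\subset Y\times H$ be the closure of the constructible set
$\{(y,gy):y\in Y,\ g\in G\}$. Over a dense Zariski open set $Y^\circ$,
closure commutes with taking fibres \cite[IV, 9.5.3]{EGA}. So the fibre of
$\Gamma_Y$ over $y\in Y^\circ$ is $\overline{Gy}$, and $W\cap Y^\circ$ is
the projection of $\Gamma_Y\cap(Y^\circ\times Z)$. It is closed because $Z$
is compact.
\end{proof}

\begin{Prop}\label{dense}
A dense Zariski open subset of $H$ consists of KE manifolds.
\end{Prop}

\begin{proof}
Cover $Z$ by finitely many sets $U'_a\subset U_a$ as in Corollary
\ref{sep}(ii). The union $U_a^{ps}$ of the closed orbits in $U_a$ is
constructible. Choose a smooth, dense, Zariski open set
$H^\circ\subset H^{sm}$ such that
\begin{enumerate}[(a)]
\item $W\cap H^\circ$ is closed in $H^\circ$;
\item $H^\circ$ misses the images of the nowhere dense constructible sets
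$\overline{U_a^{ps}}\setminus U_a^{ps}$;
\item the Lie algebras $\mathfrak g_h$ form a vector bundle over $H^\circ$.
\end{enumerate}
Every connected component of $H^\circ$ contains a KE point. It suffices to
show that the KE points form a closed and open subset of $H^\circ$.

\emph{Closedness.} Let $h\in H^\circ$ be a limit of KE points of $H^\circ$.
These lie in $GZ$, so by (a) there is $z\in\overline{Gh}\cap Z$. Choose $a$
with $z\in U'_a$; then $h\in U_a'$. By Lemma \ref{slice}(ii),
$h\in\overline{U_a^{ps}}$. By (b), the orbit of $h$ in $U_a$ is closed. So
$z\in Gh$, and $h$ is a KE point.

\emph{Openness.} This is the usual implicit function argument
(cf.\ \cite{LS}). The action of $\mathfrak g_h$ on $L_{CM}|_h$ defines an
algebraic section of the dual of the bundle in (c). It vanishes at the KE
points, which are Zariski dense. So the Futaki character vanishes for every
$h\in H^\circ$.

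For a metric $\psi$ on $-K_{X_h}$ and $\xi\in\mathfrak g_h$, let
$\theta_\psi(\xi)$ be the real function
$\frac d{ds}\big|_{s=0}\exp(s\xi)^*\psi$. Consider the equation
\begin{equation}\label{IFT}
\MA(\psi)=\big(1+\theta_\psi(\xi)\big)e^{-\psi}
\end{equation}
in the unknowns $(\psi,\xi)$. At a KE point it has the solution $(\phi,0)$,
where its linearisation is
\[
C^{2,1/2}\times\mathfrak g_h\to C^{0,1/2},\qquad
(\eta,\xi)\mapsto\Delta\eta+\eta-\theta_\phi(\xi).
\]
This is onto, since the kernel of the self-adjoint operator $\Delta+1$
consists of the functions $\theta_\phi(\xi)$ \cite{Mat}. Trivialise the
family differentiably. The implicit function theorem then solves
\eqref{IFT} on all nearby fibres, and the solutions are smooth by elliptic
regularity.

Now integrate $\theta=\theta_\psi(\xi)$ against both sides of \eqref{IFT}.
We have $\int\theta e^{-\psi}=0$, because automorphisms preserve total
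mass. The integral $\int\theta\MA(\psi)$ is, up to a factor, the real
Futaki invariant of $\xi$, so it is also zero. Hence
$\int\theta^2e^{-\psi}=0$, and $\psi$ is a KE metric.
\end{proof}

\subsection{Local GIT polystability and gluing}

Let $h,h'\in W$ with $(h,h')\in\Gamma$, and take $z\in\overline{Gh}\cap Z$
and $z'\in\overline{Gh'}\cap Z$. Then $(z,z')\in\Gamma$, so $Gz=Gz'$ by
Corollary \ref{sep}(i). The case $h=h'$ shows that
\[
q\colon W\to\MGH,\qquad q(h)=[X_z]\quad(z\in\overline{Gh}\cap Z)
\]
is well defined. The general case shows that $q(h)=q(h')$ whenever
$(h,h')\in\Gamma$. So the graph of $q$ is the image of
$\Gamma\cap(W\times Z)$. It is closed by \eqref{Z}, and $q$ is therefore
continuous. Moreover,
\begin{equation}\label{relation}
q(h)=q(h')\iff(h,h''),(h',h'')\in\Gamma\text{ for some }h''\in W .
\end{equation}

\begin{Thm}[Local picture]\label{local}
The set $W$ is Zariski open in $H$. Every $x\in Z$ has a slice
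$U=G\times^{G_x}V$ such that $\epsilon(U)\subset W$ and $\epsilon$ maps
each fibre of $\pi$ homeomorphically onto a fibre of $q$. A point of $V$ is
a KE point if and only if its $G_x$-orbit is closed.
\end{Thm}

\begin{proof}
Take a slice at $x$, with $U'=\pi^{-1}(B')$ as in Corollary \ref{sep}(ii).
We claim that $\pi(x)$ has an open neighbourhood $B''\subset B'$ such that,
for $U''=\pi^{-1}(B'')$, the closure of $Z\cap U''$ in $Z$ lies in $U'$.
Otherwise there are $z_i\in Z\cap U'$ with $\pi(z_i)\to\pi(x)$ and
$z_i\to z\in Z\setminus U'$. By (F), suitable translates of the $z_i$
converge to $x$. So $(x,z)\in\Gamma$ and $z\in Gx\subset U'$, a
contradiction.

Let $u\in U''$. By Proposition \ref{dense}, $u$ is a limit of KE manifolds
$h_i\in U''$. Choose $z_i\in Gh_i\cap Z$. By the claim, a subsequence
converges to some $z\in Z\cap U'$, and $\pi(z)=\pi(u)$. By Lemma
\ref{slice}(ii), $Gz$ is the closed orbit in this fibre of $\pi$. Hence
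\[
\pi^{-1}(\pi(u))=\{h\in H:z\in\overline{Gh}\}=q^{-1}(q(z)).
\]
In particular $U''\subset W$. As $x$ varies, the sets $U''$ cover $Z$, and
so they cover $W$. Thus $W$ is open.

Let $Y$ be an irreducible component of the Zariski closure of
$H\setminus W$, and take $Y^\circ$ as in Lemma \ref{generic}. Then
$W\cap Y^\circ$ is open and closed in the connected set $Y^\circ$, and it
is not all of $Y^\circ$. So it is empty. Since $W$ is open and $Y^\circ$ is
dense in $Y$, we get $W\cap Y=\emptyset$. This proves that $W$ is Zariski
open.

The relation \eqref{relation} is therefore constructible. By Chevalley's
theorem, so is the set of $b\in B$ such that $\epsilon$ maps $\pi^{-1}(b)$
bijectively onto a fibre of $q$. This set contains $B''$, so it contains an
affine Zariski neighbourhood of $\pi(x)$. Replace $B$ by that
neighbourhood, and $U,V$ by its preimages.

The preimage in $U$ of a fibre of $q$ is now a finite disjoint union of
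fibres of $\pi$. Each of these is open in the union. As $\epsilon$ is a
local homeomorphism, the bijections are homeomorphisms. Finally, the only
closed orbit in $q^{-1}(q(z))$, for $z\in Z$, is $Gz$. So closed orbits of
$U$ lie over $GZ$. The converse in the last assertion is Lemma
\ref{slice}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\bar{\mathcal M}=[W/G]$. Choose a slice as in Theorem \ref{local} at
every $x\in Z$, and now let $\pi\colon U\to B$ denote the disjoint union of
their quotient maps. Then $U\to W$ is an \'etale cover. By (F), $q$ induces
a continuous surjection $\bar q\colon B\to\MGH$.

The scheme $Q=U\times_WU$ is a disjoint union of affine $G$-varieties. Put
$S=Q\git G$. The fibre of $Q$ over $(b,b')\in B\times B$ is non-empty
exactly when $\bar q(b)=\bar q(b')$. In that case, by Theorem \ref{local},
the projections map it equivariantly and homeomorphically onto
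$\pi^{-1}(b)$ and $\pi^{-1}(b')$. It thus contains exactly one closed
orbit, so $S$ maps bijectively onto the closed set
\begin{equation}\label{S}
\{(b,b')\in B\times B:\bar q(b)=\bar q(b')\}.
\end{equation}
Also (G) applies to both projections $Q\to U$. So both maps $S\to B$ are
\'etale, and
\begin{equation}\label{cart}
Q=U\times_BS .
\end{equation}

The map $\bar q$ is locally injective. Near the centre $\pi(x)$ of a slice
this follows from Corollary \ref{sep}(ii). Any other point is related by
$S$ to a centre, and the \'etale maps $S\to B$ identify neighbourhoods of
the two points over $\MGH$. It follows that, near each of its points, the
set \eqref{S} coincides with the graph given by a local section of
$S\to B$. Hence $S\to B\times B$ is a closed immersion of analytic spaces,
and so of schemes. The schemes $B$, $S$ and $S\times_BS$ are reduced, and
\eqref{S} is an equivalence relation. Thus $S$ is a closed \'etale
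equivalence relation, and
\[
\bar M:=B/S
\]
is a separated algebraic space.

The map $U\to B\to\bar M$ descends to an invariant surjection
$W\to\bar M$, so $\bar M$ is of finite type. We have
$U=W\times_{\bar M}B$, because this becomes \eqref{cart} after the \'etale
base change $U\to W$. So, \'etale locally on $\bar M$, the map
$\bar{\mathcal M}\to\bar M$ is $[V/G_x]\to V\git G_x$. It is therefore a
good moduli space, and it is universal for maps to algebraic spaces
\cite[Proposition 4.7, Theorem 6.6]{Alp}. This is condition (i) of
Definition \ref{KEstack}. The charts $[V/G_x]$ satisfy (ii) and (iii) by
Lemma \ref{family} and Theorem \ref{local}.

Finally, $\bar q$ induces a continuous bijection $\bar M\to\MGH$. Its
inverse $\Phi$ is induced by $Z\subset W\to\bar M$, so it is continuous by
\eqref{Z}. Hence $\bar M$ is compact, and therefore proper.
\end{proof}

\begin{proof}[Proof of Theorems \ref{rough} and \ref{rough.DG}]
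The singular varieties in $\bar M$ form the image of the invariant Zariski
closed set $W\setminus H^{sm}$. So $M$ is Zariski open in $\bar M$, and it
is dense by the definition of $\MGH$. The boundary points are K-polystable
by (C). A proper algebraic space is Moishezon \cite{Art}.
\end{proof}

\begin{Rem}
The stack $\bar{\mathcal M}$ does not depend on $m$. Since $H$ is reduced,
the family in Lemma \ref{family} satisfies Koll\'ar's condition
\cite[3.1]{Kol}. In the stack of all such families of $\Q$-Fano varieties,
take the reduced closure of the KE manifolds. Then $[H/G]$ is its open
substack where $-mK$ is very ample. This contains every point of $\MGH$. So
$\bar{\mathcal M}$ is the open substack of those points of the closure that
specialise to a point of $\MGH$.
\end{Rem}

\section{Questions for the future}

\begin{Ques}
Does the argument extend to non-smoothable KE $\Q$-Fano varieties?
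\end{Ques}

Smoothness of the general fibre enters through (A), (D), Lemma \ref{mass}
and the openness part of Proposition \ref{dense}. The first and the last
seem to be the serious uses.

\begin{Ques}
Is there a similar construction for K\"ahler-Ricci solitons?
\end{Ques}

The proof of Theorem \ref{fill} uses the KE condition only through (B). One
would replace the energy and the volumes in (E) by weighted versions, and
work equivariantly for the torus generated by the soliton field.

\begin{thebibliography}{BBEGZ}

\bibitem[Alp1]{Alp} J.~Alper, \emph{Good moduli spaces for Artin stacks},
Ann. Inst. Fourier 63 (2013).

\bibitem[Alp2]{Alp2} J.~Alper, \emph{On the local quotient structure of
Artin stacks}, J. Pure Appl. Algebra 214 (2010).

\bibitem[ABHX]{ABHX} J.~Alper, H.~Blum, D.~Halpern-Leistner, C.~Xu,
\emph{Reductivity of the automorphism group of K-polystable Fano
varieties}, Invent. Math. 222 (2020).

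\bibitem[AFS]{AFS} J.~Alper, M.~Fedorchuk, D.~Smyth, \emph{Second flip in
the Hassett-Keel program: existence of good moduli spaces}, Compos. Math.
153 (2017).

\bibitem[AHH]{AHH} J.~Alper, D.~Halpern-Leistner, J.~Heinloth,
\emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234
(2023).

\bibitem[Art]{Art} M.~Artin, \emph{Algebraization of formal moduli II},
Ann. of Math. 91 (1970).

\bibitem[Ber]{Ber} R.~Berman, \emph{K-polystability of $\Q$-Fano varieties
admitting K\"ahler-Einstein metrics}, Invent. Math. 203 (2016).

\bibitem[BB]{BB} R.~Berman, S.~Boucksom, \emph{Growth of balls of
holomorphic sections and energy at equilibrium}, Invent. Math. 181 (2010).

\bibitem[BBEGZ]{BBEGZ} R.~Berman, S.~Boucksom, P.~Eyssidieux, V.~Guedj,
A.~Zeriahi, \emph{K\"ahler-Einstein metrics and the K\"ahler-Ricci flow on
log Fano varieties}, J. reine angew. Math. 751 (2019).

\bibitem[Bn]{Bn} B.~Berndtsson, \emph{Curvature of vector bundles
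associated to holomorphic fibrations}, Ann. of Math. 169 (2009).

\bibitem[BL]{BL} B.~Berndtsson, L.~Lempert, \emph{A proof of the
Ohsawa-Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan 68
(2016).

\bibitem[BS]{BS} A.~Bia{\l}ynicki-Birula, A.~Sommese, \emph{Quotients by
$\C^*$ and $SL(2,\C)$ actions}, Trans. Amer. Math. Soc. 279 (1983).

\bibitem[BLXZ]{BLXZ} H.~Blum, Y.~Liu, C.~Xu, Z.~Zhuang, \emph{Relative
stability theory and properness of K-moduli spaces}, arXiv:2510.06197.

\bibitem[BX]{BX} H.~Blum, C.~Xu, \emph{Uniqueness of K-polystable
degenerations of Fano varieties}, Ann. of Math. 190 (2019).

\bibitem[CDS]{CDS} X.~Chen, S.~Donaldson, S.~Sun, \emph{K\"ahler-Einstein
metrics on Fano manifolds I, II, III}, J. Amer. Math. Soc. 28 (2015).

\bibitem[DS]{DS} S.~Donaldson, S.~Sun, \emph{Gromov-Hausdorff limits of
K\"ahler manifolds and algebraic geometry}, Acta Math. 213 (2014).

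\bibitem[EGA]{EGA} A.~Grothendieck, J.~Dieudonn\'e, \emph{\'El\'ements de
g\'eom\'etrie alg\'ebrique} III$_2$, IV$_3$, Publ. Math. IH\'ES 17 (1963),
28 (1966).

\bibitem[Fr1]{Fr1} G.~Frey, \emph{A lower bound on the Calabi functional
for a degeneration of polarized varieties}, arXiv:2604.14040.

\bibitem[Fr2]{Fr2} G.~Frey, \emph{A Yau-Tian-Donaldson correspondence for
degenerations of Fano varieties}, arXiv:2610.39996.

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Families of varieties of general
type}, Cambridge Univ. Press, 2023.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[LS]{LS} C.~LeBrun, S.~Simanca, \emph{Extremal K\"ahler metrics and
complex deformation theory}, Geom. Funct. Anal. 4 (1994).

\bibitem[Li]{Li} C.~Li, \emph{Yau-Tian-Donaldson correspondence for
K-semistable Fano manifolds}, J. reine angew. Math. 733 (2017).

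\bibitem[LWX]{LWX} C.~Li, X.~Wang, C.~Xu, \emph{On the proper moduli spaces
of smoothable K\"ahler-Einstein Fano varieties}, Duke Math. J. 168 (2019).

\bibitem[LXZ]{LXZ} Y.~Liu, C.~Xu, Z.~Zhuang, \emph{Finite generation for
valuations computing stability thresholds and applications to K-stability},
Ann. of Math. 196 (2022).

\bibitem[Luna]{Luna} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math.
France 33 (1973).

\bibitem[Mat]{Mat} Y.~Matsushima, \emph{Sur la structure du groupe
d'hom\'eomorphismes analytiques d'une certaine vari\'et\'e
kaehl\'erienne}, Nagoya Math. J. 11 (1957).

\bibitem[Nee]{Nee} A.~Neeman, \emph{The topology of quotient varieties},
Ann. of Math. 122 (1985).

\bibitem[Od]{Od} Y.~Odaka, \emph{Compact moduli spaces of K\"ahler-Einstein
Fano varieties}, Publ. Res. Inst. Math. Sci. 51 (2015).

\bibitem[OSS]{OSS} Y.~Odaka, C.~Spotti, S.~Sun, \emph{Compact moduli spaces
of del Pezzo surfaces and K\"ahler-Einstein metrics}, J. Differential Geom.
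102 (2016).

\bibitem[PTr]{PTr} C.-M.~Pan, A.~Trusiani, \emph{K\"ahler-Einstein metrics
on families of Fano varieties}, arXiv:2304.08155.

\bibitem[PT]{PT} S.~Paul, G.~Tian, \emph{CM stability and the generalized
Futaki invariant I, II}, arXiv:math/0605278 and Ast\'erisque 328 (2009).

\bibitem[PS]{PS} D.~Phong, J.~Sturm, \emph{Test configurations for
K-stability and geodesic rays}, J. Symplectic Geom. 5 (2007).

\bibitem[RW]{RW} J.~Ross, D.~Witt Nystr\"om, \emph{Analytic test
configurations and geodesic rays}, J. Symplectic Geom. 12 (2014).

\bibitem[Sch]{Sch} G.~Schwarz, \emph{The topology of algebraic quotients},
in: Topological methods in algebraic transformation groups, Progr. Math.
80, Birkh\"auser, 1989.

\bibitem[SSY]{SSY} C.~Spotti, S.~Sun, C.~Yao, \emph{Existence and
deformations of K\"ahler-Einstein metrics on smoothable $\Q$-Fano
varieties}, Duke Math. J. 165 (2016).

\bibitem[Tia1]{Tia} G.~Tian, \emph{K\"ahler-Einstein metrics with positive
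scalar curvature}, Invent. Math. 130 (1997).

\bibitem[Tia2]{Tia2} G.~Tian, \emph{K-stability and K\"ahler-Einstein
metrics}, Comm. Pure Appl. Math. 68 (2015).

\bibitem[Xu]{Xu} C.~Xu, \emph{K-stability of Fano varieties}, Cambridge
Univ. Press, 2025.

\end{thebibliography}

\end{document}
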